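# The edge-isoperimetric inequality for subsets of the cube invariant under a linear code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis and Leader solved the edge-isoperimetric problem for antipodal subsets of the discrete cube, that is, for unions of cosets of the repetition code. We extend their theorem to every binary linear code. We find the exact minimum edge boundary of a union of $m$ cosets for all $m\le c\,2^{d_2}$, where $d_2$ is the second generalized Hamming weight and $c>0$ is absolute. For every code of dimension at least two, this range is best possible up to the value of $c$.

## 1. Introduction

Let $Q_n$ be the cube graph on $\mathbb F_2^n$, with unit vectors $\mathbf e_1,\dots,\mathbf e_n$. For $A\subseteq Q_n$, let $e(A)$ be the number of edges inside $A$, and let $\operatorname{av}(A)=2e(A)/|A|$ be its average degree. The edge boundary has size $|\partial A|=n|A|-2e(A)$, so minimizing the boundary means maximizing $e(A)$. We write $\log$ for $\log_2$.

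For integers $i,m\ge0$ and $d\ge1$, put
$$\tau_i(m)=\frac{m-\operatorname{dist}(m,2^i\mathbb Z)}2,\qquad F(m)=\sum_{i\ge1}\tau_i(m),\qquad \Phi_d(m)=F(m)+\tau_{d-1}(m).$$
For $i\ge1$, $\tau_i(m)$ counts the integers in $[0,m)$ whose binary expansion contains $2^{i-1}$.

### Previous results

Harper, Lindsey, Bernstein and Hart (see [5, 6]) proved the sharp bound $e(A)\le F(|A|)$. Ellis and Leader [3] proved that an antipodal set $A\subseteq Q_n$ of size $2m$ satisfies the sharp bound
$$e(A)\le 2F(m)+\max\{0,2m-2^{n-1}\}=2\Phi_n(m).\tag{1}$$
The right side counts the edges in the union of an initial segment of the binary order and its antipode. The equivalent problem for the folded cube was treated by Rajasingh and Arockiaraj [11]. Quotients of $Q_n$ by other one-dimensional codes are the enhanced hypercubes, whose isoperimetry is studied in the network literature (see [12] and its references). We claim no novelty for codes of dimension one.

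For general codes $C$, I know of no previous exact result. There are spectral bounds for coset graphs [4, 14], and bounds for Cayley graphs that do not improve with the number of generators [9]. For a union of $m$ cosets, Harper's inequality gives only $\operatorname{av}(A)\le\log m+\dim C$.

### New results

Let $C\ne\{0\}$ be a linear subspace of $\mathbb F_2^n$ with minimum distance $d$. Its second generalized Hamming weight $d_2$ is the least support size of a two-dimensional subcode [13]. We set $d_2=\infty$ if $\dim C=1$.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for every $n$, every such $C$, and every $1\le m\le\min\{c\,2^{d_2},\,2^n/|C|\}$.*

**(a)** *The maximum of $e(A)$ over all unions $A$ of $m$ cosets of $C$ is exactly $|C|\Phi_d(m)$. Equivalently,*
$$\min|\partial A|=|C|\bigl(nm-2\Phi_d(m)\bigr).$$

**(b)** *For each extremal $A$ there are a subcode $C_0$ of dimension at most one and a union $A_0$ of $m$ cosets of $C_0$ such that $A$ consists of $|C|/|C_0|$ disjoint translates of $A_0$, with no edges between them.*

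*Moreover, for every code of dimension at least two, the formula in (a) fails at $m=2^{d_2-2}$.*

For the repetition code, (a) is the Ellis–Leader theorem for all $n$ and $m$. For general codes, it replaces $\log m+\dim C$ by an exact bound that is at most $\log m+1$.

Every code has $d_2\ge3d/2$, so the theorem always covers $m\le c\,2^{3d/2}$. In particular, for all sufficiently large $d$, the quotient of $Q_n$ by *any* linear code of distance $d$ satisfies Harper's inequality for $m\le2^{d-2}$. It also satisfies the Ellis–Leader bound $\Phi_d(m)$ on its whole range $m\le2^{d-1}$. Neither the length nor the dimension of the code is restricted. We do not compute $c$.

The main step is a local structure theorem that assumes no symmetry. Regard $Q_n$ as $\{0,1\}^n\subset\mathbb R^n$, and for $z\in[0,1]^n$ put
$$B(z,\rho)=\{y\in Q_n:\|y-z\|_2^2\le\rho\}.$$

**Theorem 2.** *There is an absolute constant $K$ with the following property. Let $\ell\ge0$, and let $A\subseteq Q_n$ be nonempty with $\operatorname{av}(A)\ge\ell-1$. Suppose that $|A\cap B(z,0.333\ell)|\le2^{\ell+10}$ for all $z$. Then some subcube $W$ satisfies*
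$$\dim W\le\ell+K,\qquad |A\cap W|\ge2^{\ell-K}.$$

The stability theorems for the cube [2, 7] compare $\operatorname{av}(A)$ with $\log|A|$. Theorem 2 places no restriction on $|A|$.

Sections 2 and 3 deduce Theorem 1 from Theorem 2, which is proved in Sections 4–6.

## 2. Preliminaries and constructions

Hart [6] proved that $F(x+y)\ge F(x)+F(y)+\min\{x,y\}$. Each $\tau_i$ is superadditive by the triangle inequality, so
$$\Phi_d(x+y)\ge\Phi_d(x)+\Phi_d(y)+\min\{x,y\}.\tag{2}$$
Also $\Phi_d$ is nonincreasing in $d$, and
$$\tfrac m2(\log m-1)\le\Phi_d(m)\le\tfrac m2(\log m+1).\tag{3}$$
The upper bound follows from the standard estimate $F(m)\le\frac m2\log m$. For the lower bound, let $j=\lceil\log m\rceil$ and sum $\tau_i(m)\ge(m-2^{i-1})/2$ over $1\le i\le j$. This gives $2F(m)/m\ge j-2^j/m\ge\log m-1$, since $2^x\le1+x$ on $[0,1]$.

**Lemma 3.** *If $C_0\subseteq C$ is a subcode of dimension at most one and $A_0$ is a union of $m$ cosets of $C_0$, then $e(A_0)\le|C_0|\Phi_d(m)$.*

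*Proof.* If $C_0=\{0\}$, use Harper's inequality. Otherwise let its nonzero word have weight $w\ge d$. We prove $e(A_0)\le2\Phi_w(m)$ by induction on $n-w$. The case $n=w$ is (1). If $n>w$, split along a coordinate outside the support of the word. Sections of sizes $2x$ and $2y$ are joined by at most $2\min\{x,y\}$ edges, and (2) completes the induction. ∎

**The value in Theorem 1(a) is attained.** We may assume $\mathbf e_1+\dots+\mathbf e_d\in C$. The vectors $\mathbf e_1,\dots,\mathbf e_{d-1}$ are independent modulo $C$. Extend them by other unit vectors to an ordered basis of $\mathbb F_2^n/C$; this basis does not contain $\mathbf e_d$. Label the cosets by integers written in binary in this basis, and let $A$ be the union of the cosets $0,\dots,m-1$.

The $i$th basis direction contributes $|C|\tau_i(m)$ edges. Adding $\mathbf e_d$ complements the lowest $d-1$ digits, so this direction contributes $|C|\tau_{d-1}(m)$ edges. Hence $e(A)\ge|C|\Phi_d(m)$.

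**The formula fails at $2^{d_2-2}$.** Let $T$ be the support of a two-dimensional subcode, with $|T|=d_2$. Exactly four codewords are supported in $T$, since otherwise a smaller set would support a two-dimensional subcode. So $A=\mathbb F_2^T+C$ consists of $m=2^{d_2-2}$ cosets. It has $\operatorname{av}(A)\ge d_2=\log m+2$, and (3) gives $e(A)>|C|\Phi_d(m)$.

## 3. Proof of Theorem 1, assuming Theorem 2

Put $\varepsilon=2^{-K-1}$, and choose $c$ with $\log(1/c)>K+2^{24/\varepsilon}+10$. Write $\Phi=\Phi_d$, and call a set *invariant* if it is a union of cosets of $C$.

We use induction on $m$. Let $A$ be a union of $m$ cosets with $e(A)\ge|C|\Phi(m)$. It suffices to show that $A$ has the structure in (b), since Lemma 3 then gives $e(A)\le|C|\Phi(m)$.

The upper bound in (a) holds for proper invariant subsets of $A$ by induction. By (2), every invariant $X\subseteq A$ therefore satisfies
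$$e(X,A\setminus X)\ge\min\{|X|,|A\setminus X|\}.\tag{4}$$

**Step 1: finding a subcube.** Let $\ell=\log m\le d_2$. By (3), $\operatorname{av}(A)\ge\ell-1$.

Three distinct points of one coset fail to all agree in at least $d_2$ coordinates, so their pairwise Hamming distances sum to at least $2d_2$. Suppose that $M\ge3$ points $x_1,\dots,x_M$ of one coset lie in $B(z,0.333\ell)$. Averaging over triples gives the Plotkin-type estimate
$$\tfrac23d_2M(M-1)\le\sum_{i,j}\|x_i-x_j\|_2^2\le2M\sum_i\|x_i-z\|_2^2\le0.666\,d_2M^2.$$
Hence $M\le1000$, and Theorem 2 applies. Let $W$ be the resulting subcube and $T$ its set of free directions.

Let $N_j$ be the set of points within Hamming distance $j$ of $W$. In Step 2 we add at most $2^{24/\varepsilon}$ directions to $T$, so $|T|+6<d_2$ throughout that step. Three points of $N_2$ all agree outside a set of $|T|+6$ coordinates. Consequently,
$$\text{each coset of }C\text{ has at most two points in }N_2.\tag{5}$$
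In particular, $X=A\cap(W+C)$ consists of $x\ge\varepsilon m$ cosets.

**Step 2: covering more than half of $A$.** Suppose that $x\le m/2$. Let $Y=(A\cap(N_1+C))\setminus X$, and let it consist of $y$ cosets. Every edge from $X$ to $A\setminus X$ is a translate, by a codeword, of an edge from $W$ to $Y\cap N_1$. Each point of $Y\cap N_1$ has exactly one neighbour in $W$. So (4) and (5) give $x\le2y$, and $y\ge\varepsilon m/2$.

By induction and (3), the number of edges of $A$ meeting $Y$ is at least
$$|C|\bigl(\Phi(m)-\Phi(m-y)\bigr)\ge|C|\bigl(\tfrac y2\log m-m\bigr).$$

We now bound this number from above. The sets $W+\mathbf e_s+C$ and $W+C$ are cosets of $\mathbb F_2^T+C$. They partition $Y$ into invariant parts; let the largest consist of $y^*$ cosets of $C$.

* An edge of $A$ that meets $Y$ and has direction in $T$ lies inside one part. By induction and (3), there are at most $|C|\frac y2(\log y^*+1)$ such edges.
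* Any other edge of $A$ meeting $Y$ is a translate of an edge of $A\cap N_2$ with direction outside $T$. Each point of $N_2$ has at most two neighbours closer to $W$. By (5), there are at most $4m|C|$ such edges.

It follows that $\frac y2\log(m/y^*)\le6m$, so $y^*\ge2^{-24/\varepsilon}m$. Adding the corresponding direction $s$ to $T$ increases $x$ by $y^*$. After at most $2^{24/\varepsilon}$ repetitions, we have $x>m/2$.

**Step 3: the structure of $A$.** If some nonzero codeword has at most three nonzero coordinates outside $T$, add these to $T$. No other nonzero codeword then has this property, since the two would span a subcode with support smaller than $d_2$. In either case, the subcode $C_0$ supported in $T$ has dimension at most one, and every word of $C\setminus C_0$ has at least four nonzero coordinates outside $T$.

For this final $W$, a point of $A\setminus X$ has at most one neighbour in $X$. Indeed, two neighbours would give a codeword with exactly two nonzero coordinates outside $T$. Since $|X|>|A|/2$, (4) forces every point of $A\setminus X$ to have such a neighbour.

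Thus $A=A_0+C$, where $A_0=A\cap N_1$ is invariant under $C_0$. For $u\in C\setminus C_0$, the sets $A_0$ and $A_0+u$ are at distance at least $4-2=2$. This is the structure in (b). ∎

## 4. Many points in a small ball

Call a nonempty set $A$ with $\operatorname{av}(A)=k$ *balanced* if $e(Y)\le k|Y|/2$ for all $Y\subseteq A$. Applying this to $A\setminus Y$ gives
$$\operatorname{av}(Y)\ge k-\frac{2e(Y,A\setminus Y)}{|Y|}\qquad(\emptyset\ne Y\subseteq A).\tag{6}$$
In particular, every degree in $A$ is at least $k/2$.

**Proposition 4.** *For every $\eta>0$ there is $k_0$ such that every balanced subset $A$ of a cube with $\operatorname{av}(A)=k\ge k_0$ satisfies $|A\cap B(z,0.33k)|>2^ke^{-\eta k}$ for some $z$.*

What matters is that $0.33<1/3$, the threshold for the packing argument in Section 3. We first record a numerical inequality. Let $h$ be the binary entropy function. For $0<b\le r\le\frac12$, define
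$$\Psi(r,b)=\int_0^r\ln\frac{1-t}{\min\{b,r-t\}}\,dt=h(r)\ln2+r\ln\frac rb-r+b.$$

**Lemma 5.** *If $b>0$ and $r=b^2+0.33\le\frac12$, then $b<r$ and $\Psi(r,b)\ge\ln2$.*

*Proof.* We have $r-b=(b-\frac12)^2+0.08\ge0.08$. With $\xi=1-2r\le0.34$,
$$(1-h(r))\ln2=\sum_{j\ge1}\frac{\xi^{2j}}{2j(2j-1)}\le\frac{\xi^2}2+\frac{\xi^4}{12(1-\xi^2)}\le2.05\left(\tfrac12-r\right)^2.$$
The standard inequality $x\ln x-x+1\ge3(x-1)^2/(2x+4)$ gives
$$r\ln\frac rb-r+b\ge\frac{3(r-b)^2}{2(r+2b)}=:P.$$

Suppose $b\le\frac13$. Then $r+2b\le\frac98$. Also $r-b\ge\frac54(\frac12-r)$, because $2.25b^2-b+0.1175>0$. Hence $P\ge\frac{25}{12}(\frac12-r)^2$, which suffices.

Suppose $b\ge\frac13$. Then $\frac12-r\le0.059$ and $r+2b\le\frac12+2\sqrt{0.17}<\frac43$. Hence $P\ge\frac98(0.08)^2>2.05(0.059)^2$. ∎

*Proof of Proposition 4.* Suppose there is a sequence of counterexamples with $k\to\infty$. All limits refer to this sequence, and $o_P$ denotes little-$o$ in probability. We use a stationary random version of the increasing geodesics of Leader and Long [8].

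**Step 1: the walk.** For $x\in A$, put $S(x)=\{s:x+\mathbf e_s\in A\}$ and $\Delta(x)=|S(x)|\ge k/2$. Give each direction an independent uniform angle in $\mathbb R/\mathbb Z$. A *flag* is a pair $(x,s)$ with $x\in A$ and $s\in S(x)$. Send it to $(x+\mathbf e_{s'},s')$, where $s'$ is the successor of $s$ in the cyclic order of $S(x)$ by angle. For fixed angles, this map permutes the flags.

Start from a uniform flag $(X_0,s_0)$, independent of the angles, and iterate to obtain $(X_i,s_i)$. This sequence is stationary, and each individual flag $(X_i,s_i)$ is independent of the angles.

Put $\Delta_i=\Delta(X_i)$. Let $t_i\in(0,1)$ be the angular increment from $s_i$ to $s_{i+1}$, and let $\theta_j=\sum_{i<j}t_i$. Given $(X_i,s_i)$, the variable $t_i$ is the minimum of $\Delta_i-1$ independent uniform variables. Hence $\mathbb E(kt_i)^2\le8$.

A direction is *fresh* at time $i$ if its angle lies outside the closed arc of length $\theta_i$ starting at the angle of $s_0$. Let $U_i$ be the number of fresh directions in $S(X_i)$. Since $X_i$ is independent of the angles, the Glivenko–Cantelli theorem, applied to all arcs simultaneously, gives
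$$\mathbb E\left|U_i/\Delta_i-\max\{0,1-\theta_i\}\right|=o(1)\quad\text{uniformly in }i.\tag{7}$$

Let $\mathcal F_i$ record the initial flag and the non-fresh directions with their angles. It determines the walk up to time $i$. Given $\mathcal F_i$, the fresh angles are independent and uniform on the remaining arc. So, if $U_i>0$, the direction $s_{i+1}$ is conditionally uniform among the $U_i$ fresh directions of $S(X_i)$, and
$$\mathbb E[t_i\mid\mathcal F_i]=\frac{1-\theta_i}{U_i+1}.\tag{8}$$

**Step 2: a law of large numbers.** We claim that, uniformly for $j\le k$,
$$\mathbb E\Big|\sum_{i<j}\Big(\frac k{\Delta_i}-1\Big)\Big|=o(k),\qquad \mathbb E\Big|\sum_{i<j}\Big(kt_i-\frac k{\Delta_i}\Big)\Big|=o(k).\tag{9}$$
By stationarity and division into blocks, it suffices to bound both expectations by $O(\sqrt N)+o(1)$ when $j=N$ is fixed. For fixed $N$, we have $\theta_N\to0$ in probability. By (7), $U_i/\Delta_i\to1$ in probability for $i\le N$.

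Consequently $(X_0,\dots,X_N)$ is within $o(1)$ in total variation of the stationary simple random walk on $A$. The terms of the first sum are bounded, so we may estimate it for that walk.

Since $A$ is balanced, the fractional form of Hall's theorem lets us split a unit weight on each edge between its endpoints so that every vertex receives exactly $k/2$. Write the share of $x$ in the edge $xy$ as $(1+\varphi(x,y))/2$. Then $\varphi$ is antisymmetric and $|\varphi|\le1$. Its average over the neighbours $y$ of $x$ is $q(x):=k/\Delta(x)-1$. As in the forward–backward martingale method [10], consider
$$\sum_{i<N}\bigl(\varphi(X_i,X_{i+1})-q(X_i)\bigr),\qquad \sum_{i<N}\bigl(\varphi(X_{i+1},X_i)-q(X_{i+1})\bigr).$$
Each is a sum of bounded martingale differences, the second in reversed time. So each has $L^2$ norm $O(\sqrt N)$. Their sum is $-2\sum_{i<N}q(X_i)+O(1)$, which proves the first bound.

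For the second bound, return to the original walk. The martingale differences $kt_i-\mathbb E[kt_i\mid\mathcal F_i]$ have variance at most $8$, so their sum has $L^2$ norm $O(\sqrt N)$. By (8), each $\mathbb E[kt_i\mid\mathcal F_i]-k/\Delta_i$ tends to zero in probability. It is bounded in $L^2$, so it also tends to zero in $L^1$. This proves (9).

By (7) and (9), uniformly for $i\le k$,
$$\mathbb E|\theta_i-i/k|=o(1),\qquad \mathbb E|U_i/\Delta_i-(1-i/k)|=o(1).\tag{10}$$

**Step 3: choosing the length.** For $r\in[0.33,\frac12]$, put
$$f_i(r)=\bigl|S(X_i)\cap\{s_{i+1},\dots,s_{i+\lfloor rk\rfloor}\}\bigr|.$$
Call $r$ *admissible* if the probability of the event
$$rk-f_0(r)^2/\Delta_0\le0.33k\tag{11}$$
does not tend to zero. The value $0.33$ is admissible. Let $r^*$ be the supremum of the admissible values, and choose an admissible $r$ close to $r^*$. Define $b$ as follows.

* If $r^*=\frac12$, put $b=r$.
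* If $r^*<\frac12$, choose $r'$ slightly larger than $r^*$ and put $b=\sqrt{r'-0.33}$. Since $r'$ is not admissible, stationarity gives
$$\mathbb P\bigl(f_i(r')\le b\sqrt{k\Delta_i}\bigr)=1-o(1)\quad\text{uniformly in }i.\tag{12}$$

We can make these choices so that $b\le r$ and
$$\Psi(r,b)>\lambda:=\ln2-\eta/2.$$
If $r^*=\frac12$, this holds because $\Psi(r,r)=h(r)\ln2$. If $0.33<r^*<\frac12$, it follows from Lemma 5 and continuity. If $r^*=0.33$, it holds because $\Psi(r,b)\to\infty$ as $b\to0$.

**Step 4: estimating the information in the walk.** Let $R=\lfloor rk\rfloor$. By (10), $\theta_R<1$ with probability $1-o(1)$. On this event the directions $s_1,\dots,s_R$ are distinct, and we define
$$g_i=|S(X_i)\cap\{s_{i+1},\dots,s_R\}|,\qquad J=\sum_{i<R}\ln\frac{U_i}{g_i}.$$
We have $1\le g_i\le\min\{U_i,R-i\}$, so every term of $J$ is nonnegative.

Fix a small $\beta\in(0,b)$. Put $w_i=\frac12$ for $i<(r-b)k$, and $w_i=1$ otherwise. In the first range, which is empty if $r^*=\frac12$, use $g_i\le f_i(r')$ and (12). In the second range, use $g_i\le rk-i$. Together with (10), these show that all but $o_P(k)$ of the indices $i<(r-\beta)k$ satisfy
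$$\ln\frac{U_i}{g_i}\ge\ln\frac{1-i/k}{\min\{b,r-i/k\}}+w_i\ln\frac{\Delta_i}k-o(1).$$

Replace $\ln(\Delta_i/k)$ by its lower bound $1-k/\Delta_i$. The right side is then uniformly bounded, so the exceptional indices cost only $o_P(k)$ when we sum. By (9), the terms $w_i(1-k/\Delta_i)$ also sum to $o_P(k)$. Therefore
$$J\ge k\int_0^{r-\beta}\ln\frac{1-t}{\min\{b,r-t\}}\,dt-o_P(k).$$
For small enough $\beta$, the event $E=\{\theta_R<1,\ J\ge\lambda k\}$ thus has probability $1-o(1)$.

**Step 5: counting endpoints.** Fix $y\in A$. Let $G_i$ be the set of fresh directions in $S(X_i)$ in which $X_i$ and $y$ differ. Put $\zeta_i=U_i/|G_i|$ if $s_{i+1}\in G_i$, and $\zeta_i=0$ otherwise. Then $\mathbb E[\zeta_i\mid\mathcal F_i]\le1$.

On the event $\{\theta_R<1,\ X_R=y\}$ we have $|G_i|=g_i$, so $\prod_{i<R}\zeta_i=e^J$. Markov's inequality gives
$$\mathbb P(E,\ X_R=y\mid X_0)\le e^{-\lambda k}.\tag{13}$$

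Since $r$ is admissible, along a subsequence $E$ and (11) hold together with probability at least some constant $p>0$. So there are $x\in A$ and an integer $f$ such that, given $X_0=x$, both events and $f_0(r)=f$ hold with probability at least $p/k$. By (13), these outcomes have at least $pe^{\lambda k}/k$ distinct endpoints $y$. Each of them differs from $x$ in exactly $R$ coordinates, of which exactly $f$ lie in $S(x)$.

Obtain $z$ from $x$ by moving each coordinate in $S(x)$ a distance $f/\Delta(x)$ towards its other value. By (11), each of these endpoints satisfies
$$\|y-z\|_2^2=R-f^2/\Delta(x)\le0.33k.$$
Since $pe^{\lambda k}/k>2^ke^{-\eta k}$ for large $k$, this is a contradiction. ∎

## 5. A stability lemma with linear loss

The next proof draws on the entropy partitioning of Keevash and Long [7], and on Austin's treatment of dual total correlation [1].

**Lemma 6.** *If $\emptyset\ne Y\subseteq Q_n$ and $\operatorname{av}(Y)=\log|Y|-\delta$, then some subcube $W$ satisfies*
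$$\dim W\le\log|Y|+19\delta,\qquad |Y\cap W|\ge2^{-19\delta}|Y|.$$

*Proof.* Let $X$ be uniform on $Y$, with entropy $H(X)=\log|Y|$. Put
$$p_s=H(X_s\mid X_{[n]\setminus\{s\}})=\mathbb P(X+\mathbf e_s\in Y),\qquad \kappa=\sum_sp_s=H(X)-\delta.$$

Let $R_\theta\subseteq[n]$ contain each coordinate independently with probability $\theta$, and set $G(\theta)=\sum_s\mathbb E\,H(X_s\mid X_{R_\theta\setminus\{s\}})$. This function is nonincreasing, and $G(1)=\kappa$. The chain rule in a random order gives $\int_0^1G=\kappa+\delta$. Hence $G(\frac12)\le\kappa+2\delta$. So there is $T\subseteq[n]$ such that $U=X_T$ and $V=X_{[n]\setminus T}$ satisfy
$$\sum_{s\in T}H(X_s\mid V)+\sum_{s\notin T}H(X_s\mid U)\le\kappa+2\delta.\tag{14}$$
The chain rule also gives $H(U\mid V)+H(V\mid U)\ge\kappa$, so $I(U;V)\le\delta$.

Given $X$, independently sample $V'$ from the law of $V$ given $U$, and $U'$ from the law of $U$ given $V$. Put $Z=(U',V')$. By conditional independence,
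$$I(X;Z)\le I(X;U')+I(X;V')=2I(U;V)\le2\delta.$$

Let $Z_s=V'$ for $s\in T$, and $Z_s=U'$ otherwise. Put $a_s=\min_{j\in\{0,1\}}\mathbb P(X_s=j\mid Z_s)$. Both $(U,V')$ and $(U',V)$ have the law of $(U,V)$, so (14) says that $\sum_s\mathbb Eh(a_s)\le\kappa+2\delta$.

The least error probability in guessing $X_s$ from all the other coordinates is $p_s/2$. Guessing from fewer coordinates is no easier, so $\mathbb Ea_s\ge p_s/2$. The function $\psi(a)=h(a)-2a$ is nonnegative on $[0,\frac12]$, and we obtain
$$\sum_s\mathbb E\psi(a_s)\le2\delta.$$
By concavity and $h(\frac14)>\frac34$, we have $h\le3\psi$ on $[0,\frac14]$, and $1\le h+\psi$ on $[\frac14,\frac12]$.

Let $W$ be the random subcube through $X$ whose free directions are those with $a_s>\frac14$. These directions are determined by $Z$. The preceding inequalities give
$$\mathbb E\dim W\le\kappa+4\delta=H(X)+3\delta,\qquad H(W\mid Z)\le\sum_s\mathbb E\bigl[\mathbf 1_{\{a_s\le1/4\}}h(a_s)\bigr]\le6\delta.$$
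Therefore $\mathbb E\log|Y\cap W|\ge H(X\mid Z,W)\ge H(X)-8\delta$.

The variables $H(X)-\log|Y\cap W|$ and $\dim W-\log|Y\cap W|$ are nonnegative, and their expectations sum to at most $19\delta$. For some $W$ both are at most $19\delta$, which proves the lemma. ∎

## 6. Proof of Theorem 2

If $\ell\le K$, a single point of $A$ will do. So we may assume that $\ell$ is large. All $o(\cdot)$ terms below are uniform in $n$ and $A$.

Replace $A$ by a minimal nonempty subset of average degree at least $\ell-1$. It is balanced. Deleting a vertex loses at most $|A|-1$ edges, so its average degree $k$ lies in $[\ell-1,\ell+1]$. Put $L=\ell+10$, and define
$$\delta=L-\max\{\operatorname{av}(Y):\emptyset\ne Y\subseteq A,\ |Y|\le2^L\}.$$
Harper's inequality gives $\delta\ge0$, and a maximizing set $Y$ has $L-\delta\le\log|Y|\le L$. By Lemma 6, there is a subcube $W$ with
$$\dim W\le L+19\delta,\qquad |A\cap W|\ge2^{L-20\delta}.\tag{15}$$
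It remains to bound $\delta$ by an absolute constant.

**First, $\delta=o(\ell)$.** By Proposition 4, some $z$ has $|A\cap B(z,0.33k)|\ge2^{\ell-o(\ell)}$. By hypothesis, $|A\cap B(z,0.333\ell)|\le2^L$. There are at least $0.002\ell$ unit steps between $0.33k$ and $0.333\ell$. So for some $\rho$ in this range, the set $Y=A\cap B(z,\rho)$ satisfies
$$|A\cap B(z,\rho+1)|\le(1+o(1))|Y|.$$

An edge from $Y$ to $A\setminus Y$ ends at a point $y\in B(z,\rho+1)$, and its direction $s$ satisfies $|y_s-z_s|>\frac12$. Each such $y$ has at most $4(\rho+1)$ such directions. Hence $e(Y,A\setminus Y)=o(\ell)|Y|$. By (6), $\operatorname{av}(Y)\ge\ell-o(\ell)$, so $\delta=o(\ell)$.

**Second, $\delta<22$.** Suppose otherwise. Put $t=\lfloor\delta/4\rfloor\ge\delta/5$ and $\Lambda=2^{101}$. Let $Y_i$ be the set of points of $A$ within Hamming distance $i$ of $W$.

Let $z$ now be the centre of $W$. Then $Y_i\subseteq B(z,\frac14\dim W+i)$. For $i\le\Lambda t$ we have $\frac14\dim W+i\le\ell/4+o(\ell)$. So $|Y_i|\le2^L$, and therefore $\operatorname{av}(Y_i)\le L-\delta$.

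A point at distance $i+1$ from $W$ has at most $i+1$ neighbours in $Y_i$. By (6) and $k\ge L-11$,
$$\frac{2(i+1)(|Y_{i+1}|-|Y_i|)}{|Y_i|}\ge\delta-11\ge2t.$$
Thus $|Y_{i+1}|\ge(1+\frac t{i+1})|Y_i|$. Multiplying these inequalities gives
$$\frac{|Y_{\Lambda t}|}{|Y_0|}\ge\binom{\Lambda t+t}{t}\ge\Lambda^t>2^{20\delta}.$$
By (15), this contradicts $|Y_{\Lambda t}|\le2^L$.

Hence $\delta<22$, and (15) proves Theorem 2. This also completes the proof of Theorem 1. ∎

## References

1. T. Austin, *Multi-variate correlation and mixtures of product measures*, Kybernetika 56 (2020).
2. D. Ellis, N. Keller and N. Lifshitz, *On the structure of subsets of the discrete cube with small edge boundary*, arXiv:1612.06680.
3. D. Ellis and I. Leader, *An isoperimetric inequality for antipodal subsets of the discrete cube*, arXiv:1609.04270.
4. J. Friedman and J.-P. Tillich, *Generalized Alon–Boppana theorems and error-correcting codes*, SIAM J. Discrete Math. 19 (2005).
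5. L. H. Harper, *Optimal assignments of numbers to vertices*, J. SIAM 12 (1964).
6. S. Hart, *A note on the edges of the n-cube*, Discrete Math. 14 (1976).
7. P. Keevash and E. Long, *A stability result for the cube edge isoperimetric inequality*, arXiv:1703.10122.
8. I. Leader and E. Long, *Long geodesics in subgraphs of the cube*, arXiv:1301.2195.
9. V. F. Lev, *Edge-isoperimetric problem for Cayley graphs and generalized Takagi function*, arXiv:1202.2566.
10. T. J. Lyons and W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).
11. I. Rajasingh and M. Arockiaraj, *Linear wirelength of folded hypercubes*, Math. Comput. Sci. 5 (2011).
12. Y. Sun, M. Zhang, X. Feng and X. Yang, *A concentration phenomenon for h-extra edge-connectivity reliability analysis of enhanced hypercubes $Q_{n,2}$ with exponentially many faulty links*, arXiv:2404.17150.
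13. V. K. Wei, *Generalized Hamming weights for linear codes*, IEEE Trans. Inform. Theory 37 (1991).
14. Z. Ye, *Graph-theoretic approaches to coding bounds via coset graphs*, arXiv:2611.41378.
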